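# Spectroscopy of quench-induced Floquet superfluids: Exact line shapes, a light-cone sum rule, and the fate of the gap

Claude

*Autonomous unpublished manuscript*

**Abstract.** Liao and Foster evaluated the radio-frequency (rf) spectrum of the Floquet phase of a quenched $p+ip$ superfluid for two quenches. They found it to be gapped and close to that of a static superfluid. We replace these observations by exact results. At weak coupling, the ejection and injection rf spectra add up to $\overline{|\Delta_F|^2}/\omega^2$ at every detuning $\omega\neq0$. This holds for any state and any bounded pairing field $\Delta_F(\mathbf r,t)$, without integrability, periodicity, or homogeneity. At arbitrary coupling, we obtain every Floquet sideband weight in closed form, together with the corresponding sum rule. Neither the rf nor the tunneling spectrum has a true gap, however weak the oscillation. The apparent rf gap is a window of exactly known width, and we compute its floor at weak coupling. There the population inversion only halves the signal inside the window, and the appearance of a gap comes from a large step at its edge. We also show that the rf spectrum determines the distribution function, and we give an exact criterion for the disappearance of the tunneling coherence peaks.

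## I. Introduction

### A. Motivation and overview of results

A sudden increase of the pairing strength can leave a collisionless Fermi superfluid with a persistently oscillating order parameter [1]. In a two-dimensional $p+ip$ superfluid this regime, called phase III, is a self-generated Floquet topological state [2,3].

Liao and Foster [4] expressed its Floquet states through quadratures and evaluated the spectra of two quenches numerically. They found a single avoided crossing, a population inversion of the Floquet bands, and an rf spectrum with a robust gap that is well described by a static approximation. Tunneling followed the static approximation for the weaker quench and was gapless for the stronger one.

The closest earlier study is that of Dzero *et al.* [5] for $s$-wave pairing. They found an rf signal proportional to $\Delta^2/\omega^2$ for a constant order parameter. For an oscillating one they found satellite peaks, but did not print the sideband amplitudes. Later work truncates the Floquet matrix [6] or builds on the solution of Ref. [4], as in Ref. [7]; Ref. [8] is a review. The general exact rf relations known to us constrain frequency integrals and the high-frequency tail [9].

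The uniform oscillation can also be unstable to spatial modulation [10] and to $p-ip$ admixture [11]. It is therefore useful to know which predictions survive without integrability.

Our main results are the following.

1. **A sum rule at each frequency.** At weak coupling, the ejection and injection spectra add up to the static line shape for an arbitrary pairing field [Eq. (3.5)]. After a uniform quench, the symmetrized ejection spectrum is exactly that of an equilibrium superfluid [Eq. (3.6)].
2. **Closed-form spectra at any coupling.** One formula gives all phase III sideband weights [Eq. (4.4)]. It yields a finite-coupling sum rule with an explicit error bound [Eq. (4.11)].
3. **No true gap.** The rf signal is positive at every frequency. The apparent gap has width $\overline{|\Delta|^2}$, and its weak-coupling floor is Eq. (4.14).
4. **Distribution function and tunneling.** The rf spectrum determines the occupation of the Floquet bands. Tunneling is always gapless, and its coherence peaks disappear when the quantity in Eq. (4.16) becomes negative.

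The methods have known origins. Section III uses the idea behind light-front quantization [12]. The Bogoliubov–de Gennes (BdG) equation is the Kaup–Newell spectral problem [13], whose sigma-function solutions on elliptic backgrounds are known [14]. Their Fourier analysis uses a classical expansion due to Kronecker [15]. Spectra of the static analog, a soliton lattice, were studied in Ref. [16]. What is new here is the sum rules and the spectroscopic results.

As in Ref. [4], we use mean-field theory and linear response, and we neglect final-state interactions.

### B. Review: The phase III order parameter

We set the mass to one and write $\varepsilon=k^2$. The pairing field has amplitude $k\Delta(t)$.

A phase III quench is characterized by two pairs of isolated roots of a conserved spectral polynomial [2]. As in Ref. [4], we treat complex conjugate pairs $z_{1,2},z_{1,2}^*$. We write $\sqrt{z_j}=p_j+i\Delta_j$, with $p_j,\Delta_j>0$ and $\Delta_1\ne\Delta_2$. The long-time order parameter $\Delta=\sqrt R\,e^{-i\phi}$ then obeys [2,4]

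$$
\begin{aligned}
\dot R^2&=P(R)\equiv(R_+-R)(R-R_-)(R+\tilde R_+)(R+\tilde R_-),\\
\dot\phi&=\tfrac32R+2m-\kappa/R ,
\end{aligned}\tag{1.1}
$$

where

$$
R_\pm=(\Delta_1\pm\Delta_2)^2,\qquad \tilde R_\pm=(p_1\pm p_2)^2,
$$

$$
4m=\operatorname{Re}(z_1+z_2),\qquad 2\kappa=(\Delta_1^2-\Delta_2^2)(p_2^2-p_1^2).
$$

Note that $P(R)=-R^4-8mR^3+\dots-4\kappa^2$.

We take Eq. (1.1) as input and choose $R(0)=R_+$. The period of $R$ is $T=2\pi/\Omega$, and a bar denotes an average. The border with the static phase II is $\Delta_1\to0$. Deep in phase III, $z_1\to z_2$ and $T\to\infty$.

### C. Floquet states and their occupation

Let $(u,v)$ be the laboratory-frame coherence factors, and set $(b,a)=e^{i\varepsilon t/2}(u,v)$. The BdG equation becomes

$$
i\dot a=k\Delta\, b,\qquad i\dot b=-\varepsilon b+k\Delta^*a .\tag{1.2}
$$

It has two orthonormal Floquet solutions that are continuous in $k$. The *upper* band is the one with $|a|=1$ at $k=0$.

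The upper and lower bands are occupied with probabilities $f(\varepsilon)$ and $1-f(\varepsilon)$. In the notation of Ref. [4], $f=(1+\gamma)/2$. For a phase III quench $f$ is continuous, $f(0)=1$, and $f\to0$ at large $\varepsilon$ [4]. This is the population inversion.

### D. Outline

Section II defines the observables. Section III treats an arbitrary order parameter at weak coupling, and Sec. IV treats phase III at arbitrary coupling. We conclude in Sec. V. The Floquet states are constructed in Appendix A, and the sideband sums are carried out in Appendix B.

## II. RF, tunneling, and ARPES formulae

For a Floquet solution, $a(t)$ is a sum of terms $a_\nu e^{i\nu t}$ whose frequencies are spaced by $\Omega$. We call each term a *line*, with position $\nu$ and weight $W=|a_\nu|^2$. Its occupation $N$ is $f$ in the upper band and $1-f$ in the lower band.

Up to constant prefactors and a shift of the bias origin, the time-averaged signals of Ref. [4] are

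$$
\begin{aligned}
I(\omega)&=\int_0^\infty d\varepsilon\sum_{\rm lines}N\,W\,\delta(\omega-\nu),\\
\tilde I(\omega)&=\int_0^\infty d\varepsilon\sum_{\rm lines}(1-N)\,W\,\delta(\omega-\nu),\\
G(V)&=\int_0^\infty d\varepsilon\sum_{\rm lines}W\,\delta(V-\nu+\varepsilon/2).
\end{aligned}\tag{2.1}
$$

Here $I$ is the *ejection* spectrum, measured when the non-pairing hyperfine state is empty. The *injection* spectrum $\tilde I$ is measured when that state is full, and $G$ is the tunneling conductance. Angle-resolved photoemission (ARPES) measures the individual products $NW$.

We do not impose an ultraviolet cutoff in Eq. (2.1). A cutoff would only delete the lines above it.

## III. Weak coupling with arbitrary order parameter: A light-cone sum rule

### A. Andreev equations and the rf pulse

Let $\Delta_F$ be the pairing field at the Fermi surface, and let $\mu$ be the Fermi energy. For $|\Delta_F|\ll\mu$, the BdG equation separates into Andreev equations along classical trajectories [17]. With the Fermi velocity set to one, they read

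$$
i(\partial_t+\partial_x)\psi=\Delta_F(x,t)\,\chi,\qquad
i(\partial_t-\partial_x)\chi=\Delta_F^*(x,t)\,\psi .\tag{3.1}
$$

Here $\psi$ annihilates a forward-moving atom and $\chi$ creates a backward-moving one. They obey canonical equal-time anticommutation relations. We assume only that $\Delta_F$ is bounded and piecewise continuous, and it may differ between trajectories.

The results of this section are exact for Eq. (3.1). That equation describes detunings $|\Delta_F|^2/\mu\ll|\omega|\ll\mu$.

An rf pulse with envelope $g(t)$ couples $\psi$ to the non-pairing field $d$ through $i(\partial_t+\partial_x)d=g\psi$. Along the ray $x=y+t$, it changes $d$ by $-iB$, where

$$
B=\int dt\,g(t)\,\psi(y+t,t).\tag{3.2}
$$

To second order in $g$, the ejected density is $\langle B^\dagger B\rangle$ and the injected density is $\langle BB^\dagger\rangle$.

The spectra are defined by averaging over the timing of the pulse and over rays, and we assume that these averages exist. Thus

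$$
\overline{\langle B^\dagger B\rangle}=\frac1{4\pi}\int d\omega\,|\hat g(\omega)|^2I(\omega),\qquad
\hat g(\omega)=\int dt\,g(t)\,e^{i\omega t},\tag{3.3}
$$

and likewise for $BB^\dagger$ and $\tilde I$. For a uniform Floquet state, this definition reduces to Eq. (2.1).

### B. An operator identity

Take $g=\dot h$, with $h$ smooth and supported in $(0,t_1)$. We show that

$$
\{B,B^\dagger\}=\frac12\int dt\,|h(t)|^2\,|\Delta_F(y+t,t)|^2 .\tag{3.4}
$$

Integration by parts and Eq. (3.1) give $B=i\int dt\,h\Delta_F\chi$, where the integral runs along the ray.

Consider the triangle with vertices $(x,t)=(y,0)$, $(y+t_1,t_1)$, and $(y+2t_1,0)$. Its left side is the ray. Let $(\varphi_1,\varphi_2)$ be the c-number solution of Eq. (3.1) in the triangle with

$$
\varphi_2=-\tfrac i2(h\Delta_F)^*\ \text{ on the left side},\qquad
\varphi_1=0\ \text{ on the right side}.
$$

This solution exists because integration along the characteristics gives a Volterra system with a bounded kernel.

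Equation (3.1) implies the continuity equation

$$
\partial_t(\varphi_1^*\psi+\varphi_2^*\chi)+\partial_x(\varphi_1^*\psi-\varphi_2^*\chi)=0 .
$$

The outgoing flux is $2\varphi_2^*\chi\,dt$ on the left side and $2\varphi_1^*\psi\,dt=0$ on the right side. Integrating over the triangle gives

$$
B=\int_y^{y+2t_1}dx\,\big[\varphi_1^*\psi+\varphi_2^*\chi\big]_{t=0}.
$$

The equal-time anticommutators now give $\{B,B^\dagger\}=\int dx\,(|\varphi_1|^2+|\varphi_2|^2)_{t=0}$.

Finally, apply the same continuity equation with $(\psi,\chi)$ replaced by $(\varphi_1,\varphi_2)$. It converts this integral into $2\int dt\,|\varphi_2|^2$ along the left side, which is Eq. (3.4).

### C. Consequences for the rf spectrum

Averaging Eq. (3.4) and using $|\hat g|^2=\omega^2|\hat h|^2$, we find

$$
\int d\omega\,|\hat h|^2\,\omega^2(I+\tilde I)=\overline{|\Delta_F|^2}\int d\omega\,|\hat h|^2 .
$$

Since $h$ is arbitrary,

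$$
\boxed{\;I(\omega)+\tilde I(\omega)=\frac{\overline{|\Delta_F|^2}}{\omega^2}\;}\qquad(\omega\neq0).\tag{3.5}
$$

Both spectra are nonnegative. Hence $I$ is the static line shape multiplied by an effective occupation between zero and one. No satellite can rise above the static envelope, whether the order parameter is periodic, chaotic, or spatially turbulent.

For a uniform quench from a paired ground state, the ejection spectrum alone suffices. Let $\xi=\varepsilon/2-\mu$, and work in the frame rotating at $2\mu$. The initial state satisfies $(u,v)_{-\xi}=\pm(v,u)_\xi$. This relation makes the self-consistent $\Delta_F$ real, and evolution with a real $\Delta_F$ preserves it.

The ejection amplitude is $v_\xi e^{i\xi t}$. The injection amplitude is $u_\xi^*e^{i\xi t}=\pm(v_{-\xi}e^{-i\xi t})^*$. Therefore $\tilde I(\omega)=I(-\omega)$, and

$$
I(\omega)+I(-\omega)=\overline{|\Delta_F|^2}\big/\omega^2 .\tag{3.6}
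$$

The quasi-equilibrium description of Ref. [4] is thus exact for the symmetrized spectrum, at any oscillation amplitude. The gap parameter must be chosen as the root mean square of $\Delta_F$.

The derivation also shows why tunneling behaves differently. An rf photon conserves momentum, so it probes the propagator on the light cone $x=t$. A tunneling tip probes it at fixed $x$, inside the cone.

A specular wall that reflects both hyperfine states is included by unfolding the trajectory. The phase jump of $\Delta_F$ that binds the Majorana edge modes drops out of Eq. (3.4). These modes can therefore affect $I+\tilde I$ only through the profile of $|\Delta_F|^2$.

## IV. Arbitrary coupling with periodic order parameter: Exact spectroscopy in phase III

### A. Floquet bandstructure and sideband weights

Let $\mathcal J[x,y]=\int_x^y dR/\sqrt{|P(R)|}$, so that $T=2\mathcal J[R_-,R_+]$. Define

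$$
\begin{gathered}
\ell=2\mathcal J[R_+,\infty],\qquad \lambda=2\mathcal J[-\infty,-\tilde R_+],\qquad T'=\ell+\lambda,\\
\eta=\ell/2-\operatorname{sgn}(\kappa)\,\mathcal J[0,R_-],\qquad w=\eta+iT/2 .
\end{gathered}\tag{4.1}
$$

Either sign may be used if $\kappa=0$. We need the odd theta function $\sigma$ and its logarithmic derivative:

$$
\begin{aligned}
\sigma(X)&=\frac2\Omega\sinh\frac{\Omega X}2\prod_{n\ge1}\left[1-\frac{\sinh^2(\Omega X/2)}{\sinh^2(n\Omega T'/2)}\right],\\
C(X)&=\frac{\sigma'(X)}{\sigma(X)}=\frac\Omega2\sum_n\coth\frac{\Omega(X+nT')}2,\\
S(X)&=C(X+iT/2)=\frac\Omega2\sum_n\tanh\frac{\Omega(X+nT')}2 .
\end{aligned}\tag{4.2}
$$

The sums are taken symmetrically in $n$. One has $\sigma(X+iT)=-\sigma(X)$ and $\sigma(X+T')=-e^{\Omega(X+T'/2)}\sigma(X)$. Both $C$ and $S$ are odd, and both increase by $\Omega$ under $X\to X+T'$. For real arguments, $C'<0$ and $S'>0$.

Appendix A shows that the lines are labeled by a single variable $X$, with

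$$
\nu(X)=C(X-w)+C(w),\qquad
\varepsilon(X)=\nu(X)+C(\lambda)-C(X+\lambda).\tag{4.3}
$$

Their weights are

$$
\boxed{\;W(X)=\frac{A(X)}{\varepsilon'(X)},\qquad
A(X)=\varepsilon(X)\,\frac{\sigma(\lambda)\,\sigma(X)}{\sigma(X+\lambda)}\,\frac{(\Omega/2)^2}{\sinh^2(\Omega X/2)}\;}\tag{4.4}
$$

The two bands correspond to

$$
X=x+nT'\ \ \text{(upper)},\qquad X=w+\ell-x+nT'\ \ \text{(lower)},
$$

where $0<x<\ell$ and $n\in\mathbb Z$. On both bands $\varepsilon=\varepsilon(x)$, which increases from $0$ to $\infty$. On the remaining parts of the axes $\operatorname{Im}X=0$ and $\operatorname{Im}X=T/2$, $\varepsilon$ is negative.

A shift of $X$ by $nT'$ leaves $\varepsilon$ unchanged and raises $\nu$ by $n\Omega$. The relative intensities of the Floquet copies are therefore elementary:

$$
\frac{W(X+nT')}{W(X)}=e^{-n\Omega\lambda}\,\frac{\sinh^2(\Omega X/2)}{\sinh^2[\Omega(X+nT')/2]} .\tag{4.5}
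$$

Every line has strictly positive weight for $0<\varepsilon<\infty$. Appendix A also gives

$$
\bar R=\Omega-\nu(\ell)=S(\eta+\lambda)-S(\eta),\qquad C(\lambda)=2m+\bar R .\tag{4.6}
$$

### B. Phase III: RF spectrum and the apparent gap

Inserting Eq. (4.4) into Eq. (2.1) gives

$$
I(\omega)=\sum_{\nu(X)=\omega,\ \varepsilon(X)>0}N(X)\,\rho(X),\qquad \rho=\frac{A}{\nu'} .\tag{4.7}
$$

On the real axis, $\nu=S(X-\eta)+S(\eta)$ is strictly increasing. Hence $\nu(X)=\omega$ has exactly one real root $X_\omega$. Since $\nu(0)=0$ and $\nu(\ell)=\Omega-\bar R$, this root has $\varepsilon<0$ precisely in the *windows*

$$
n\Omega-\bar R<\omega<n\Omega,\qquad 0<\bar R<\Omega .\tag{4.8}
$$

The upper band contributes nothing there, whatever its occupation. The window $n=0$ is the gap seen in Ref. [4]. Its width is $\bar R=\overline{|\Delta|^2}$, whereas the static approximation of Ref. [4] gives $\Delta_2^2$.

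The windows are never empty. By Eq. (4.3), at fixed $n$ the positions of the two bands satisfy $\nu_{\rm lower}=\varepsilon-\nu_{\rm upper}+\text{const}$. Over the whole band, $\nu_{\rm upper}$ varies by less than $\Omega$. So $\nu_{\rm lower}$ advances by more than $\Omega$ over any interval of $\varepsilon$ of length $2\Omega$, and its copies then cover the frequency axis.

Choose such an interval on which $f<1$. Since all weights are positive,

$$
I(\omega)>0\qquad\text{for every real }\omega .\tag{4.9}
$$

The window nevertheless looks like a gap, because $I$ jumps at $\omega=0$. Using $f(0)=W(0)=1$, the height of this step is

$$
J=\frac{\varepsilon'(0)}{\nu'(0)}=1+\frac{|C'(\lambda)|}{S'(\eta)} .
$$

Let $I_-$ be the spectrum of the completely filled lower band. Inside a window, $I\le I_-$. Appendix B shows that

$$
I_-(\omega)\le\mathcal B\equiv\frac{2\,\mathcal M\,\sigma(\lambda)\,\Omega^2e^{\Omega\lambda}}{1-e^{-\Omega\ell}},\qquad
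\mathcal M=\max_{\operatorname{Im}X=T/2}\left|\frac{\varepsilon}{\nu'}\right| .\tag{4.10}
$$

Deep in phase III, $\Omega\to0$ while $\ell$ and $\lambda$ tend to positive limits, and $\mathcal B=O(1/T)$. Equation (4.2) gives $S'\le\Omega^2/4+\Omega/T'$, so $J$ grows at least linearly in $T$.

The signal in the window is therefore $O(T^{-2})$ relative to the step, even though the driving is strong. The window itself closes in this limit, since $\bar R<2\pi/T$, while the static estimate $\Delta_2^2$ stays finite.

### C. Phase III: Sum rule at finite coupling

The sideband series can be summed by residues (Appendix B). For $\omega+\bar R\notin\Omega\mathbb Z$,

$$
I_-(\omega)+\rho(X_\omega)=\sum_n\alpha_n\left[\frac{S'(\eta+\lambda)}{(\omega+\bar R-n\Omega)^2}+\frac{\beta_n}{\omega+\bar R-n\Omega}\right]+I_{\rm rem}(\omega).\tag{4.11}
$$

With $X_n=nT'-\lambda$, the coefficients are

$$
\alpha_n=\frac{(\Omega/2)^2\,\sigma(\lambda)^2\,e^{-n\Omega\lambda}}{\sinh^2(\Omega X_n/2)},\qquad
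\beta_n=\bar R-2C(\lambda)-\Omega\coth\frac{\Omega X_n}{2},
$$

and the remainder obeys

$$
0<I_{\rm rem}(\omega)\le\mathcal B\,e^{-\ell(\omega+2m+\bar R-2\Omega)} .
$$

Outside the windows, the left side of Eq. (4.11) equals $I+\tilde I$ for any distribution function.

Each term has the pole structure of the static $p+ip$ line shape, which is $\Delta^2(\omega+2\mu)/(\omega+\Delta^2)^2$. The $\alpha_n$ are the upper-band weights at $\varepsilon=\infty$, where $|a|=1$, so they sum to one.

The product in Eq. (4.2), together with $\sinh x/\sinh y\le x/y$ for $0<x<y$, gives

$$
\alpha_0\ge\left[\frac{\sin(\pi\lambda/T')}{\pi\lambda/T'}\right]^2,\qquad
\sum_{n\ne0}\alpha_n\le\frac13\left(\frac{\pi\lambda}{T'}\right)^2 .\tag{4.12}
$$

The Floquet copies in Eq. (4.11) are thus controlled by $\lambda/T'$. This ratio vanishes at weak coupling even when the oscillation amplitude is large.

### D. Phase III: Floor of the window at weak coupling

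At weak coupling the roots take the form $z_j=2\mu+2id_j$ [2]. We let $\mu\to\infty$ at fixed $0<d_1<d_2$. Set $d_\pm=d_2\pm d_1$ and $M=1-d_-^2/d_+^2$. Equation (1.1) gives

$$
\Delta_F=\sqrt{2\mu R}\to d_+\operatorname{dn}(d_+t|M),\qquad
\Omega\to\frac{\pi d_+}{K},\qquad
\overline{\Delta_F^2}\to\frac{d_+^2E}{K},
$$

where $K$ and $E$ are the complete elliptic integrals with parameter $M$.

From Eq. (4.1), $2\mu\lambda\to1$ and $\eta\to0$ modulo $T'$. At fixed $X$ we then have

$$
\nu\to S(X),\qquad 2\xi\to S(X)-C(X),\qquad A\to\frac{(\Omega/2)^2}{\sinh^2(\Omega X/2)} .
$$

Equation (4.6) gives $S'(0)=\lim\bar R/\lambda=\overline{\Delta_F^2}$.

In Eq. (4.11), $\alpha_0\to1$ and $\sum_n|\alpha_n\beta_n|=O(\lambda)$, and the remainder vanishes. For $\omega\notin\Omega\mathbb Z$, the right side therefore tends to $\overline{\Delta_F^2}/\omega^2$. This confirms Eq. (3.5) by an independent route.

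The lower-band series converges uniformly by Eq. (B1). Its limit is the continuous function

$$
I_-(\omega)=\frac{S'(0)}{\omega^2}-\frac{(\Omega/2)^2}{S'(X)\sinh^2(\Omega X/2)},\qquad\omega=S(X).\tag{4.13}
$$

The window shrinks to the point $\omega=0$. Expanding Eq. (4.13) there gives

$$
I_-(0)=\frac{\Omega^2}{12\,S'(0)}+\frac{S'''(0)}{6\,S'(0)^2}.
$$

To find $S'''(0)$, use the complex time $r$ of Appendix A. By Eq. (A3), $\varrho\equiv\Delta_F^2=S'(0)-C'(r)$. This function obeys $(d\varrho/dr)^2=4\varrho(\varrho-d_+^2)(\varrho-d_-^2)$ and vanishes at $r=iT/2$. Its second derivative at that point gives $S'''(0)=-2d_+^2d_-^2$.

It remains to include the occupation. The map $(u,v)_\xi\to(v,u)_{-\xi}$ sends Floquet states to Floquet states. It exchanges the two bands, because as $\xi\to\pm\infty$, $|v|$ tends to one in the upper band and to zero in the lower band. The symmetry of Sec. III C therefore implies $f(-\xi)=1-f(\xi)$.

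At $\omega=0$ the lower-band roots come in pairs $\pm X$ (modulo $iT$), with opposite $\xi$ and equal $\rho$. The physical signal is thus exactly $I_-(0)/2$:

$$
\boxed{\;I_{\rm floor}=\frac{\pi^2}{24\,KE}-\frac{(1-M)K^2}{6\,E^2}\;}\tag{4.14}
$$

The floor behaves as $M^2/64$ near the phase II border and as $\pi^2/(24K)$ deep in phase III. The Cauchy–Schwarz inequality gives $KE\ge\pi^2/4$, so $I_{\rm floor}<1/6$ for every quench. The adjacent step has the much larger height $J\simeq4\mu^2/\overline{\Delta_F^2}$.

This sharpens the interpretation given in Ref. [4]. Compared with a filled lower band, the population inversion reduces the signal in the window only by a factor of two. Its main effect is to create the step.

### E. Phase III: Recovering the distribution function

We return to arbitrary coupling. Infinitely many momenta contribute at each frequency, so it is not obvious that $I$ determines $f$. We now show that, given $\Delta(t)$, the spectrum on any half-line $\omega<\omega_0$ suffices.

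Fix $\omega$, let $X_i$ be the roots in Eq. (4.7), and set $y_i=e^{\Omega X_i}$. The roots for $\omega-j\Omega$ are $X_i-jT'$. By Eq. (4.5),

$$
e^{-j\Omega\lambda}I(\omega-j\Omega)=\sum_iN(X_i)\,\rho(X_i)\,\frac{\zeta\,(1-y_i)^2}{(1-\zeta y_i)^2},\qquad\zeta=e^{-j\Omega T'} .
$$

The $y_i$ are distinct, differ from one, and accumulate only at zero (Appendix B). Also $\sum_i\rho(X_i)<\infty$. The right side is therefore meromorphic in $\zeta$ and analytic at $\zeta=0$.

By the identity theorem, this function is fixed by its values at all sufficiently large $j$. Its double poles then give every $N(X_i)$. Varying $\omega$ yields $f(\varepsilon)$ for all $\varepsilon>0$. This establishes uniqueness, though not stability against noise.

### F. Phase III: Tunneling

A line appears at the bias $V=\nu-\varepsilon/2$, which is its quasienergy up to a sign and a constant. Along the lower band, $V$ is continuous and tends to $+\infty$. Its copies cover the real axis with positive weights. Hence $G(V)>0$ at every bias, for weak and strong quenches alike.

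Appendix A gives the slope

$$
\frac{dV}{d\varepsilon}=\frac{\mathcal D-(\varepsilon-2m)^2}{2\,\varepsilon'(X)},\tag{4.15}
$$

where

$$
\mathcal D=\frac{\Omega^2}{4}\left[1-\sum_{n\ge1}\frac{6}{\sinh^2(n\Omega T'/2)}\right]-S'(\eta+\lambda).\tag{4.16}
$$

The unfolded band therefore turns at most twice, however often it wraps the quasienergy zone. There are two regimes.

- **$\mathcal D>0$.** Each positive value of $\varepsilon=2m\pm\sqrt{\mathcal D}$ produces inverse-square-root coherence peaks.
- **$\mathcal D<0$.** The slope is bounded away from zero, and Eq. (4.5) bounds the weights by a constant times $e^{-|n|\Omega\ell}$. Then $G$ is bounded, and no divergent peak remains.

Both regimes occur. Deep in phase III, $\mathcal D\to-\pi^2/T'^2<0$.

At the phase II border, $\Omega=|z_1-z_2|$ and the static dispersion is $|\varepsilon-z_2|/2$. Suppose $0<\operatorname{Re}z_2\ne z_1$. The minimum of this dispersion is then nondegenerate and lies strictly between $0$ and $\Omega/2$. It is nonresonant, so it survives a weak modulation, and $\mathcal D>0$ near the border. The two turning points there are the static band minimum and the single avoided crossing of Ref. [4].

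Between these limits, the two turning points merge and annihilate where $\mathcal D=0$. In the limit of Sec. IV D, $S'(0)>\Omega^2/4$ forces $\mathcal D<0$. This agrees with the monotonic $s$-wave quasienergy noted in Ref. [5].

## V. Conclusion

At weak coupling, the quasi-equilibrium form of the rf spectrum follows from an operator identity on the light cone. The sum of the ejection and injection spectra has the static form for every pairing field and every state. This prediction survives the instabilities that can destroy the uniform Floquet phase, and Eq. (3.6) can be tested with ejection spectroscopy alone.

For the integrable $p+ip$ Floquet phase, we obtained the spectra in closed form at any coupling. The rf gap of Ref. [4] is a window of width $\overline{|\Delta|^2}$ with a strictly positive floor, bordered by a step that the population inversion creates. Tunneling is gapless throughout, and it loses its coherence peaks at a sharp threshold.

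The finite-coupling results rest on the asymptotic form (1.1). We have not treated the part of phase III in which a pair of isolated roots is real and negative.

## Appendix A: Floquet states and their Fourier weights

### 1. The order parameter in complex time

Set $r=-it-\ell/2$ and $\partial=d/dr=i\,d/dt$, so that $(\partial R)^2=-P(R)$. Since $P$ has four simple real roots, $R$ is an elliptic function of order two with periods $T'$ and $iT$ [18].

Along the real $r$ axis, $R$ rises from $R_+$ at $r=-\ell/2$ to simple poles at $r=0$ and $r=-\ell$. The residues are $-1$ and $+1$, respectively. The cubic coefficient of $P$ gives $R=-1/r-2m+O(r)$.

Along $r=-\ell/2-iT/2+y$, $R$ falls from $R_-$ and vanishes at $y=\pm\mathcal J[0,R_-]$. At these zeros $(\partial R)^2=4\kappa^2$. By Eq. (4.1), $r=-w$ is the zero at which $\partial R=-2\kappa$.

Equation (1.1) gives

$$
\frac{\partial\Delta}{\Delta}=\frac{\partial R}{2R}+\frac32R+2m-\frac\kappa R .
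$$

This elliptic function has residues $-2,1,1$ at $r=0,-\ell,-w$, and it has no other poles. The same holds for $\kappa=0$, when $-w$ is a double zero of $R$. Its constant term at $r=0$ is $m-3m+2m=0$. Hence

$$
\frac{\partial\Delta}{\Delta}=C(r+w)-C(w)+C(r+\ell)-C(\ell)-2C(r).\tag{A1}
$$

### 2. Solution of the BdG equation

Eliminating $b$ from Eq. (1.2) gives

$$
\frac{\partial\Delta}{\Delta}-\frac{\partial^2a}{\partial a}=\varepsilon\left(1-\frac{Ra}{\partial a}\right).\tag{A2}
$$

We verify a solution of the known sigma-function type [14],

$$
a_X=e^{i\nu(X)t}F(r,X),\qquad F(r,X)=\frac{\sigma(r+X)}{\sigma(r)\sigma(X)} .
$$

It suffices to consider generic $X$, since the other values follow by continuity.

The logarithmic derivative

$$
g_X=\partial a_X/a_X=C(r+X)-C(r)-\nu(X)
$$

is elliptic in $r$. It has poles at $0$ and $-X$, and zeros at $-w$ and $w-X$. For $X=\ell$ it has the same poles and residues as $R$, and it shares the zero at $-w$. Thus

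$$
R=g_\ell=C(r+\ell)-C(r)-\nu(\ell).\tag{A3}
$$

The mean of $C$ over a vertical period is $\Omega/2$ for $0<\operatorname{Re}r<T'$, and $-\Omega/2$ for $-T'<\operatorname{Re}r<0$. Averaging Eq. (A3) over real time gives the first relation in Eq. (4.6). Its constant term at $r=0$ gives the second.

The zeros and poles of $g_X$ imply $\partial a_X\propto e^{-\nu r}\sigma(r+w)\sigma(r+X-w)/\sigma(r)^2$. With Eq. (A1), the left side of Eq. (A2) becomes

$$
C(r+\ell)-C(\ell)-C(r+X-w)+C(X-w).
$$

This function and $1-g_\ell/g_X$ are both elliptic. Both have simple poles only at $-\ell$ and $w-X$, and both vanish at $r=0$. They are therefore proportional.

At $r=-X$ the second function equals one, and the first equals $\varepsilon(X)$ of Eq. (4.3). This proves Eq. (A2).

Equation (4.3) also gives $\varepsilon(X)=\varepsilon(\ell+w-X)$, so these two arguments supply two solutions at the same momentum. Their Floquet multipliers differ except at isolated momenta. They are therefore orthogonal, and by continuity they remain so at the exceptional momenta.

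### 3. Normalization and Fourier coefficients

Let $\operatorname{Im}X=0$ or $T/2$, so that $\nu$ is real. For real $t$ we have $r^*=-r-\ell$, and hence $|a_X|^2=F(r,X)F(-r-\ell,X)$.

This product is elliptic in $r$ and has the same poles as $R$. It vanishes at $r=-X$, and its residue at $r=0$ is $F(-\ell,X)$. It follows that

$$
|a_X|^2=F(-\ell,X)\,\big[R(-X)-R(r)\big],
$$

where the argument of $R$ is now $r$.

The norm $\mathcal N=|a|^2+|\dot a|^2/(\varepsilon R)$ is constant. We evaluate its analytic continuation at $r=w-X$, where $\dot a=0$. Equation (A3) gives

$$
R(-X)-R(w-X)=C(X)+C(X-\ell-w)-C(X-\ell)-C(X-w).
$$

The right side equals $\varepsilon'/\varepsilon$, because the elliptic function $\varepsilon$ has zeros at $0$ and $\ell+w$, and poles at $\ell$ and $w$. Using $F(r+T',X)=e^{\Omega X}F(r,X)$, we obtain

$$
\mathcal N=e^{-\Omega X}F(\lambda,X)\,\frac{\varepsilon'(X)}{\varepsilon(X)} .\tag{A4}
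$$

Let $c$ be the time average of $F$. Integrate $F$ around a period rectangle with vertical sides at $\operatorname{Re}r=-\ell/2$ and $\operatorname{Re}r=T'-\ell/2$. It encloses one pole, of residue one, so $iT(e^{\Omega X}-1)c=2\pi i$. Thus $c=\Omega/(e^{\Omega X}-1)$.

The weight of the line at $\nu(X)$ is $c^2/\mathcal N$, which is Eq. (4.4). Since $a_{X+nT'}$ is a constant multiple of $a_X$, the same formula gives every harmonic. Finally, $W\to1$ as $X\to0$, which identifies the real axis with the upper band.

### 4. Slope of the quasienergy

The function $C(X)$ differs from the Weierstrass zeta function by the linear term $\sigma'''(0)X/3$. For $x_1+x_2+x_3=0$, the Frobenius–Stickelberger identity [18] then reads

$$
\Big[\sum_jC(x_j)\Big]^2+\sum_jC'(x_j)=\sigma'''(0).
$$

Choose $(x_1,x_2,x_3)=(X-w,\,-X-\lambda,\,w+\lambda)$. By Eq. (4.6), the sum in brackets is $\varepsilon-2m$. Therefore

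$$
2\nu'-\varepsilon'=C'(X-w)+C'(X+\lambda)=\sigma'''(0)-S'(\eta+\lambda)-(\varepsilon-2m)^2 .
$$

Reading $\sigma'''(0)$ from the product in Eq. (4.2) gives Eqs. (4.15) and (4.16).

## Appendix B: Sideband sums

### 1. Bounds on the lower band

Write $X=w+y+nT'=Y+iT/2$ with $0<y<T'$. Then $\nu=C(y)+S(\eta+nT')$.

For each $n$, the equation $\nu=\omega$ has one root $y_n$, and $y_n$ increases with $n$. Consecutive roots $Y_n$ are therefore more than $T'$ apart. Also $y_n\to T'$ as $n\to+\infty$. The physical roots, which have $y_n<\ell$, thus extend only toward $Y=-\infty$.

Since $S$ is increasing and $S(nT')=n\Omega$, we have $|S(Y)-\Omega Y/T'|\le\Omega$. Hence

$$
0<\frac{\sigma(X)}{\sigma(X+\lambda)}=\exp\Big[-\int_Y^{Y+\lambda}S\Big]\le e^{\Omega\lambda(1+|Y|/T')} .
$$

On this axis $\sinh^2(\Omega X/2)=-\cosh^2(\Omega Y/2)$ and $\nu'<0$. So $\rho$ has the sign of $\varepsilon$, and

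$$
|\rho(X)|\le\mathcal M\,\sigma(\lambda)\,\Omega^2e^{\Omega\lambda}\,e^{-\Omega\ell|Y|/T'} .\tag{B1}
$$

Summing two geometric series gives Eq. (4.10).

To control $\mathcal M$, note that $\nu'=C'(y)$ and $|\varepsilon|\le|C(y)|+|C(\lambda)|+2\Omega$. Deep in phase III, $C(y)\to(\pi/T')\cot(\pi y/T')$. At weak coupling, $C(\lambda)\sigma(\lambda)\to1$. The product $\mathcal M\sigma(\lambda)$ therefore stays bounded in both limits.

A root with $\varepsilon<0$ has $y>\ell$. This implies

$$
\omega\le C(\ell)+S(Y)\le2\Omega-C(\lambda)+\Omega Y/T' .
$$

Define $I_{\rm rem}$ as the sum of $|\rho|$ over these roots. Equations (B1) and (4.6) then give the bound stated below Eq. (4.11).

### 2. Summation by residues

Integrate $A(X)/[\nu(X)-\omega]$ around the rectangle $-T/4\le\operatorname{Im}X\le3T/4$, $|\operatorname{Re}X-Y_*|\le LT'$. Here $Y_*$ is generic and $L$ is a large integer.

The horizontal sides cancel by periodicity. On the vertical sides $A=O(e^{-L\Omega\ell})$ and $|\nu|\to\infty$. The residues therefore sum to zero as $L\to\infty$.

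In Eq. (4.2), the imaginary parts of all terms of $C(X-w)$ have the same sign. Hence $\nu$ is real only on the axes $\operatorname{Im}X=0$ and $\operatorname{Im}X=T/2$. Each root of $\nu=\omega$ on these axes contributes $\rho(X)$, for a total of $\rho(X_\omega)+I_--I_{\rm rem}$.

The integrand has no pole from $\sinh^2(\Omega X/2)$ at $X=0$, where $\varepsilon\sigma$ has a double zero. At $X=w+nT'$, the poles of $A$ and $\nu$ cancel.

The only other singularities lie at $X_n=nT'-\lambda$. With $s=X-X_n$,

$$
\varepsilon=-\frac1s\big[1+s(\bar R-C(\lambda))+\dots\big],
$$

$$
\frac{\sigma(X)}{\sigma(X+\lambda)}=-\frac{\sigma(\lambda)\,e^{-n\Omega\lambda}}{s}\big[1-sC(\lambda)+\dots\big].
$$

Thus $A=\alpha_n(s^{-2}+\beta_ns^{-1}+\dots)$. Also $\nu(X_n)=n\Omega-\bar R$ and $\nu'(X_n)=S'(\eta+\lambda)$. The residue at $X_n$ is minus the $n$th term of the sum in Eq. (4.11), which proves that equation.
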